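\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\N{{\mathbb N}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title[Obstructions to lifting matroids]{Obstructions to lifting matroids to characteristic zero are not computably bounded}
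\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lift theorems carry matroid representations from finite fields to characteristic zero, and their obstructions live in small minors. We prove that there is no effective obstruction theory of this kind for general finite fields. For every odd prime $p$ and every field $K$ of characteristic zero, the size of the excluded minors for representability over both $\F_q$ and $K$, where $q$ runs through the powers of $p$, is not bounded by any computable function of $q$. This holds already in bounded branch-width, where the excluded minors are known to be finite in number. For a suitable $q$, no explicit excluded-minor characterization of the matroids representable over both $\F_q$ and $\R$ can be proved in ZFC, if ZFC is consistent. The proof encodes Hilbert's tenth problem by means of gain graphs on M\"obius ladders. The same graphs show that the finiteness of the classifications of Tutte and Whittle fails for every $q\geq4$, and that the $\F_7$-representable matroids have infinitely many characteristic sets.
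\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}
When is a matroid that is representable over a finite field also representable in characteristic zero? Let us write $\cM(K)$ for the class of matroids representable over a field $K$. Tutte \cite{Tutte} answered the question for $\F_2$: the only obstructions are the Fano matroid and its dual. Whittle \cite{Whittle} determined all classes of the form $\cM(\F_3)\cap\cM(K)$; for example, $\cM(\F_3)\cap\cM(\Q)$ consists of the dyadic matroids.

The lift theorems of Pendavingh--van Zwam \cite{PvZ} and Baker--Lorscheid \cite{BL} give a common explanation for such results, and this explanation is local. If a representation fails to lift along a prescribed lifting function, then a minor with at most seven elements witnesses the failure. Baker and Lorscheid describe as the ideal outcome an explicitly computable procedure that produces the sharp form of every theorem of this kind.

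There is a parallel expectation on the combinatorial side. Mayhew, Whittle and van Zwam \cite[Conj.\ 1.3]{MWvZ} extend Rota's conjecture to all partial fields that map to a finite field. Applied to the product $\F_q\times K$, their conjecture says that $\cM(\F_q)\cap\cM(K)$ has finitely many excluded minors. This would follow from the theorems announced by Geelen, Gerards and Whittle \cite{GGW14}. For the dyadic matroids, the search for these minors has reached $16$ elements \cite{BP}.

Our main result is that this finiteness cannot be made effective.

\begin{thmA}\label{thmA}
Let $p$ be an odd prime and $f:\N\to\N$ a computable function. Then there are a power $q$ of $p$ and a matroid $M$ of branch-width at most $10$ with the following properties.
\begin{enumerate}
\item $M$ is representable over $\F_q$.
\item $M$ is not representable over any field of characteristic different from $p$.
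\item Every minor of $M$ with at most $f(q)$ elements is representable over $\Q$.
\end{enumerate}
\end{thmA}

In the language of \cite{BL}, the foundation of $M$ has a morphism to $\F_q$ and none to a field of characteristic zero, while the foundation of every minor with at most $f(q)$ elements has a morphism to $\Q$. The theorem and its proof have the following consequences.

\begin{thmA}\label{thmB}
Let $p$ be an odd prime and $K$ a field of characteristic zero.
\begin{enumerate}
\item No computable function of $q$ bounds the number of elements of the excluded minors for $\cM(\F_q)\cap\cM(K)$, as $q$ runs through the powers of $p$.
\item No algorithm decides, given a power $q$ of $p$ and a finite set $\cS$ of matroids, whether the following is true: an $\F_q$-representable matroid of branch-width at most $10$ is representable over $K$ if and only if it has no minor in $\cS$.
\item Let $K$ be $\Q$, $\R$ or $\C$, and suppose that ZFC is consistent. Then there is a power $q$ of $p$ such that no explicit finite list of matroids can be proved in ZFC to be the list of excluded minors for $\cM(\F_q)\cap\cM(K)$.
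\end{enumerate}
\end{thmA}

In (2), a correct set $\cS$ exists for every $q$, by the published theorem \cite{GGW02}. For $K=\R$ and $K=\C$, representability is decidable, so one can recognize each individual excluded minor. What cannot be recognized is that the list has ended.

Theorem \ref{thmA} will be proved in Section \ref{sec:proofA} and Theorem \ref{thmB} in Section \ref{sec:proofB}.

\medskip

The fields in Theorem \ref{thmA} are large. A simpler form of the construction shows that the picture found by Tutte and Whittle changes as soon as we leave $\F_2$ and $\F_3$. The \emph{characteristic set} of a matroid is the set of characteristics of the fields over which it is representable.

\begin{thmA}\label{thmC}\
\begin{enumerate}
\item There are only finitely many distinct classes $\cM(\F_q)\cap\cM(K)$, as $K$ runs through the finite fields, if and only if $q\leq3$.
\item The matroids representable over $\F_7$ have infinitely many distinct characteristic sets.
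\end{enumerate}
\end{thmA}

In (1), the case $q\leq3$ is due to Tutte and Whittle, and for non-prime $q$ the claim follows from known properties of free spikes \cite{GOVW}. We have not found the case of primes $q\geq5$, or part (2), in the literature. Theorem \ref{thmC} will be proved in Section \ref{sec:proofC}.

\subsection*{The main new technique}
The universality theorems of Mn\"ev \cite{Mnev} and Lafforgue \cite{Lafforgue} encode polynomial equations in matroids, but the field needed to represent the resulting matroid grows with the construction. For Theorem \ref{thmA} we need matroids that test \emph{arbitrarily large} integers and remain representable over \emph{one} finite field. In particular, the integers $0,1,2,\dotsc$ cannot occur as distinct points on a line.

We use points that do not belong to the matroid. The paths through a long ladder with doubled rungs cut out an arithmetic progression $\mu+n\alpha$ on a line. Two paths that give the same point modulo $p$, but different points in characteristic zero, together span the whole line in either case. So the matroid does not register that the progression is periodic modulo $p$.

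The progression must also be pinned down, without placing an element on any of its points. We achieve this by closing the ladder with a twist. The twist creates paths with the values $\mu+\beta$, $\mu-\beta$ and $\mu-\beta+\alpha$, for a free parameter $\beta$. These values determine $\mu$ and $\alpha$, and they do not depend on the length of the ladder.

We then combine $2k$ ladders so that the matroid asserts an inequality
\[
 \sum_{j=1}^k(\mu_j+n_j\alpha_j)(\mu_j'+n_j'\alpha_j')\ \neq\ \rho_*
\]
for all integers $n_j,n_j'$ in a range proportional to the length of the ladders. Finally, we impose linear conditions which turn the corresponding equation into a given Diophantine system, and we multiply these conditions by $p$. In characteristic $p$ they disappear, and a fixed finite field suffices for ladders of every length. In characteristic zero, the matroid is representable until the ladders are long enough to reach a solution.

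\subsection*{Relation to earlier work}
Without a fixed finite field, the excluded minors for representability over an infinite field are infinite in number and as complicated as the representable matroids themselves \cite{MNW,CG}. Our theorem concerns the opposite regime, in which the lists are finite.

Obstruction sets of minor-closed classes of graphs cannot be computed from a Turing machine or a monadic second-order sentence that defines the class \cite{FL,CDF}. In those results the class is designed to simulate a computation. Here the only input is the order of a finite field. Hilbert's tenth problem and the word problem also appear in the study of rational, multilinear and algebraic representability \cite{Sturmfels,KY,BY}. Those reductions encode an instance in a single matroid, which cannot give undecidability over $\R$ or $\C$.

Several of our tools are classical. Quadrangles go back to von Staudt, and the use of generic translations to separate auxiliary points is taken from Lafforgue \cite{Lafforgue}. Matroids of gain graphs are due to Zaslavsky \cite{Zaslavsky}. Free spikes and swirls \cite{OVW,GOVW} already record that many subset sums or products avoid a given value, although that value is not pinned down there. Section \ref{sec:small} uses the familiar finite-state argument for small separations over a finite field; cf.\ \cite{GW02}.

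\subsection*{Content overview}
Section \ref{sec:background} collects background material and puts Diophantine equations into a convenient form. Section \ref{sec:ladders} introduces the ladders. In Section \ref{sec:construction}, we attach vector configurations to a Diophantine system and show that their matroids do not depend on the choice of parameters. We study the representations of these matroids in Section \ref{sec:rep} and their small minors in Section \ref{sec:small}. The theorems stated above are deduced in Section \ref{sec:applications}, which ends with the cases that we leave open.


\section{Background}\label{sec:background}

\subsection{Conventions}
We follow \cite{Oxley} for matroid terminology, and we write $\gen X$ for the span of a family $X$ of vectors. Suppose that a vector configuration can be ordered so that the span of every initial segment meets the span of the remaining vectors in dimension at most $w$, where $w\geq1$. Then its matroid has branch-width at most $w+1$. Branch-width does not increase under taking minors.

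We use the following three results.

\begin{thm}[{\cite[Section 6.6]{Oxley}}]\label{thm:unique}
Any two representations of a graphic matroid over the same field differ by a linear isomorphism of their spans and a rescaling of the vectors.
\end{thm}

\begin{thm}[\cite{GGW02}]\label{thm:wqo}
For fixed $q$ and $w$, the $\F_q$-representable matroids of branch-width at most $w$ contain no infinite antichain in the minor order.
\end{thm}

\begin{thm}[\cite{Matiyasevich,DMR}]\label{thm:mrdp}
No algorithm decides whether a polynomial with integer coefficients has an integer zero. Moreover, there is such a polynomial which, provably in ZFC, has an integer zero if and only if ZFC is inconsistent.
\end{thm}

\subsection{Quadratic systems}
Let $k\geq1$. For $n=(n_1,n_1',\dotsc,n_k,n_k')\in\Z^{2k}$, we put
\[
 z(n)\ =\ (n_1,\,n_1',\,n_1n_1',\ \dotsc,\ n_k,\,n_k',\,n_kn_k',\ 1)\ \in\ \Z^{3k+1}.
\]
These vectors span $\Q^{3k+1}$. The \emph{height} of $n$ is the largest absolute value of its entries.

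\begin{df}
A \emph{quadratic system} is an integer matrix $S$ with $3k+1$ columns. A \emph{solution} is a vector $n\in\Z^{2k}$ with $S\,z(n)=0$. Let $\tau$ be a row vector of indeterminates, one for each row of $S$, and define linear forms in $\tau$ by
\[
 \tau S\ =\ (A_1,B_1,C_1,\ \dotsc,\ A_k,B_k,C_k,\ D).
\]
We call $S$ \emph{separated} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} for all $j$, we have $C_j\neq0$, and neither $A_j/C_j$ nor $B_j/C_j$ is constant;
\item\label{S2} for every nonempty $J\subseteq\{1,\dotsc,k\}$, the sum $\sum_{j\in J}A_jB_j/C_j$ is not a polynomial.
\end{enumerate}
\end{df}

\begin{lemma}\label{lem:separated}
From a polynomial with integer coefficients one can compute a separated system that has a solution if and only if the polynomial has an integer zero.
\end{lemma}

\begin{proof}
By naming intermediate results, we replace the polynomial by linear equations and equations of the form $x=yz$. We use one pair $(n_j,n_j')$ for each variable, with $n_j$ as its value. For each equation $x=yz$ we use a new pair and the equations $n_j=y$, $n_j'=z$ and $n_jn_j'=x$. After discarding pairs that do not occur, we have a quadratic system whose forms satisfy $(A_j^0,B_j^0,C_j^0)\neq(0,0,0)$ for all $j$. (If no pair occurs, we add one, together with the equation $n_1=0$.)

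Now give each index $j$ a twin $\bar\jmath$, and add the equations $n_j=n_{\bar\jmath}$, $n_j'=n_{\bar\jmath}'$ and $n_jn_j'=n_{\bar\jmath}n_{\bar\jmath}'$. This does not affect solvability. If $a,b,c$ are the indeterminates of these three rows, then
\[
 (A_j,B_j,C_j)=(A_j^0+a,\ B_j^0+b,\ C_j^0+c),\qquad (A_{\bar\jmath},B_{\bar\jmath},C_{\bar\jmath})=(-a,-b,-c).
\]
Thus \ref{S1} holds. For \ref{S2}, choose $j$ such that $J$ contains $j$ or $\bar\jmath$. Only the terms $A_jB_j/(C_j^0+c)$ and $-ab/c$ can involve $c$, and each has a pole as a function of $c$. If both terms occur and $C_j^0\neq0$, then the poles are distinct. If both occur and $C_j^0=0$, then their sum has residue $A_j^0B_j^0+aB_j^0+bA_j^0\neq0$.
\end{proof}

\subsection{Limbs}
Let $U$ be a vector space. A \emph{line} is a $2$-dimensional subspace $L$ of $U$. A \emph{limb over $L$} is a finite family $H$ of vectors in $L\oplus W_H$, where $W_H$ is a further vector space with a basis of \emph{private vectors}. The \emph{trace} of $X\subseteq H$ is $\sigma(X)=\gen X\cap L$.

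We will consider configurations in $U\oplus\bigoplus_HW_H$ that consist of a \emph{core} $E_0\subseteq U$ and of limbs $H$ over various lines.

\begin{lemma}\label{lem:rank}
For every subset $X$ of such a configuration,
\[
 \rk X\ =\ \sum_H\big(\rk(X\cap H)-\dim\sigma(X\cap H)\big)\ +\ \dim\Big(\gen{X\cap E_0}+\sum_H\sigma(X\cap H)\Big).
\]
\end{lemma}

\begin{proof}
The two summands are the dimensions of the image and of the kernel of the projection of $\gen X$ to $\bigoplus_HW_H$.
\end{proof}

\subsection{Quadrangles}\label{sec:quad}
Let $t,o$ be a basis of a line $L$, and write $r(\rho)=o+\rho t$. Suppose that $\rho_1-\rho_2=\rho_3-\rho_4$ and $\rho_1\notin\{\rho_2,\rho_3\}$. The \emph{quadrangle} of this relation is the limb with one private vector $v$ and the four elements
\[
 Q_1=v,\qquad Q_2=v+(\rho_1-\rho_3)t,\qquad Q_3=v+r(\rho_1),\qquad Q_4=v+r(\rho_2).
\]
Single elements have trace $0$, and any three elements span $L\oplus\gen v$. The traces of the pairs are spanned by the following vectors:
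\begin{equation}\label{eq:quad}
\begin{array}{c|c|c|c|c|c}
 Q_1Q_2&Q_3Q_4&Q_1Q_3&Q_1Q_4&Q_2Q_3&Q_2Q_4\\ \hline
 t&t&r(\rho_1)&r(\rho_2)&r(\rho_3)&r(\rho_4)
\end{array}
\end{equation}

\begin{lemma}\label{lem:quad}
Let $\rho_1,\dotsc,\rho_4$ be arbitrary scalars. If $Q_1,\dotsc,Q_4$ are vectors outside $L$ whose pairs have the traces in \eqref{eq:quad}, then $\rho_1-\rho_2=\rho_3-\rho_4$.
\end{lemma}

\begin{proof}
After rescaling, $Q_3=Q_1+r(\rho_1)$, $Q_4=Q_1+\kappa\,r(\rho_2)$ and $Q_2=Q_1+ht$ for scalars $\kappa$ and $h$. The trace of $Q_3Q_4$ forces $\kappa=1$. The last two traces then give $\rho_3=\rho_1-h$ and $\rho_4=\rho_2-h$.
\end{proof}


\section{Ladders}\label{sec:ladders}

\subsection{Gains}
\begin{df}
For $N\geq1$, the \emph{ladder} $G_N$ has the vertices $a_i$ and $b_i$ at the \emph{positions} $i=0,\dotsc,N$. Its oriented edges carry \emph{formal gains} in the free abelian group on two symbols $\alpha$ and $\beta$. They are
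\begin{itemize}
\item the \emph{rails} $a_{i-1}\to a_i$ and $b_{i-1}\to b_i$ for $1\leq i\leq N$, with gain $0$;
\item two \emph{rungs} $a_i\to b_i$ at each position, with gains $0$ and $\alpha$;
\item the \emph{seam} $a_N\to b_0$ and the \emph{port} $a_0\to b_N$, both with gain $\beta$.
\end{itemize}
The gain of a path or cycle is the signed sum of the gains of its edges. A \emph{crossing path} is a path from $a_0$ to $b_N$.
\end{df}

We put $\gamma_1=\beta$, $\ \gamma_2=-\beta$, $\ \gamma_3=-\beta+\alpha$ and $\gamma_4=-\beta+2\alpha$.

\begin{lemma}\label{lem:gains}\
\begin{enumerate}
\item The formal gain of a crossing path is one of $\gamma_1,\dotsc,\gamma_4$, or $n\alpha$ with $|n|\leq N+1$. Each $\gamma_c$ occurs, and $n\alpha$ occurs whenever $|n|\leq N/2$.
\item Up to sign, the formal gain of a cycle is $0$, $\alpha$, $\beta+n\alpha$ with $|n|\leq N+1$, or $2\beta-i\alpha$ with $i\in\{0,1,2\}$. Each $2\beta-i\alpha$ occurs, and $\beta+n\alpha$ occurs whenever $|n|\leq N/2$.
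\end{enumerate}
\end{lemma}

\begin{proof}
A path that consists of rails and rungs uses at most one rung at each position, so its gain is $n\alpha$ with $|n|\leq N+1$. If $|n|\leq N/2$, then there is such a crossing path with rungs at the positions $0,\dotsc,2|n|$. It traverses them in alternating directions, and we can choose them so that the gain is $n\alpha$.

The port is a crossing path of gain $\beta$. If a crossing path traverses the seam forwards, then the rest of it consists of disjoint paths from $a_0$ to $a_N$ and from $b_0$ to $b_N$. Both visit every position, so they use no rungs, and the gain is $\beta$. If it traverses the seam backwards, then the rest consists of paths from $a_0$ to $b_0$ and from $a_N$ to $b_N$. Each of these uses exactly one rung, in the forward direction, and the gain is $\gamma_2$, $\gamma_3$ or $\gamma_4$. The rungs at the positions $0$ and $N$ realize all three values. This proves (1).

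A cycle of rails and rungs contains exactly two rungs, traversed in opposite directions. A cycle through the seam that avoids the port consists of the seam and a path of rails and rungs. A cycle through the port consists of the port and another crossing path. Now (2) follows from (1).
\end{proof}

\begin{lemma}\label{lem:gauge}
Assign gains from an abelian group $\Gamma$ to the edges of $G_N$ such that every cycle of formal gain $0$ has gain $0$. Then there are $\tilde\alpha,\tilde\beta\in\Gamma$ such that the gain of every cycle is its formal gain evaluated at $(\tilde\alpha,\tilde\beta)$.
\end{lemma}

\begin{proof}
The edges of formal gain $0$ form a connected spanning subgraph in which every cycle has gain $0$. After adding a potential difference to the gains, which does not affect cycles, all of these edges have gain $0$. Any two rungs of formal gain $\alpha$ form, together with rails, a cycle of formal gain $0$. So they have a common gain $\tilde\alpha$. The seam, the port and all rails form a cycle of formal gain $0$. So the seam and the port have a common gain $\tilde\beta$.
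\end{proof}

\subsection{Ladders as limbs}
Let $L$ be a line over a field $K$ with a basis $(t,o)$. We call $t$ the \emph{tip}. Let $\mu,\alpha,\beta\in K$, and evaluate formal gains at $(\alpha,\beta)$. Identify $a_0$ with the zero vector, $b_N$ with $o+\mu t$, and the other vertices of $G_N$ with private vectors. An edge $u\to v$ of gain $g$ gives the vector
\[
 v-u+gt.
\]
These vectors form the \emph{ladder over $(t,o)$ with parameters $(\mu,\alpha,\beta)$}. The signed sum along a crossing path of gain $g$ is $o+(\mu+g)t$. We call $\mu+g$ the \emph{value} of the path. The values $\mu+n\alpha$ are \emph{lattice values}, and the values $\mu+\gamma_c$ are \emph{outer values}.

The ladder is \emph{nondegenerate} if $\alpha$, $\beta+n\alpha$ and $2\beta-i\alpha$ are nonzero for all $n\in\Z$ and $i\in\{0,1,2\}$. By Lemma \ref{lem:gains}, a cycle then has gain $0$ in $K$ if and only if its formal gain is $0$.

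\begin{lemma}\label{lem:trace}
Let $X$ be a set of edges of a nondegenerate ladder. Put $\delta=1$ if $X$ contains a cycle of nonzero formal gain, and $\delta=0$ otherwise. Then $\rk X$ is the rank of $X$ in the graphic matroid $M(G_N)$ plus $\delta$. The trace of $X$ is spanned by the following vectors: $t$, if $\delta=1$; and $o+xt$, if $X$ contains a crossing path, where $x$ is the value of any one such path.
\end{lemma}

\begin{proof}
Modulo $t$, the vectors are the standard representation of $M(G_N)$. A linear combination of $X$ lies in $L$ if and only if its coefficients form a flow from $a_0$ to $b_N$. Such a flow is a combination of cycles in $X$ and of one fixed crossing path in $X$, if there is one. The signed sum along a cycle of gain $g$ is $gt$.
\end{proof}

\begin{prop}\label{prop:rigid}
Consider the matroid formed by a nondegenerate ladder and its tip, and an arbitrary representation of it over a field $K'$. Suppose that the tip is represented by $t$ and the port by $o+xt$, where $t$ and $o$ are independent. Then $K'$ has characteristic different from $2$, and there are $\mu,\alpha,\beta\in K'$ with the following property: the span of every crossing path contains $o+(\mu+g)t$, where $g$ is its formal gain evaluated at $(\alpha,\beta)$.
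\end{prop}

\begin{proof}
Contracting the tip gives $M(G_N)$. By Theorem \ref{thm:unique}, we can rescale the edge vectors so that their linear dependencies modulo $t$ form the cycle space of $G_N$. Multiplying by a common scalar, we can keep the vector of the port unchanged.

The signed sum along a cycle $Z$ is now $g(Z)\,t$, where $g$ is a linear function on the cycle space. We have $g(Z)=0$ if and only if $Z$ is dependent in the matroid, that is, if and only if $Z$ has formal gain $0$. By Lemma \ref{lem:gauge}, $g$ is the formal gain evaluated at some $(\alpha,\beta)$. Some cycle has formal gain $2\beta$, so $2\neq0$ in $K'$.

Put $\mu=x-\beta$. The claim holds for the port. Any other crossing path of gain $g$ forms a cycle with the port, so its signed sum is $(o+xt)+(g-\beta)t=o+(\mu+g)t$.
\end{proof}


\section{The configurations of a quadratic system}\label{sec:construction}

In Sections \ref{sec:construction}--\ref{sec:small}, we fix an odd prime $p$ and a separated system $S$ with $3k+1$ columns. We put $\Lambda=\{z\in\Z^{3k+1}\mid Sz=0\}$.

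\subsection{Labels and relations}
We will use $2k$ ladders with parameters $(\mu_j,\alpha_j,\beta_j)$ and $(\mu_j',\alpha_j',\beta_j')$ for $j=1,\dotsc,k$. We denote their outer values by $X_{j1},\dotsc,X_{j4}$ and $Y_{j1},\dotsc,Y_{j4}$, respectively. With
\[
 \big(\lambda_1(n),\lambda_2(n),\lambda_3(n)\big)\ =\ (1,\ 1-2n,\ 2n),
\]
we have $\sum_{c=1}^3\lambda_c(n)X_{jc}=2(\mu_j+n\alpha_j)$, and similarly for the $Y_{jd}$.

The \emph{main labels} are the symbols $0$ and $*$ and the triples $jcd$ with $1\leq j\leq k$ and $c,d\in\{1,2,3\}$. We attach a variable $\rho_e$ to each label $e$. Since $\lambda_c(n_j)\lambda_d(n_j')$ is an integer combination of the entries of $z(n)$, there are integer linear forms $\ell_z(\rho)$, depending linearly on $z\in\Z^{3k+1}$, such that
\[
 \ell_{z(n)}(\rho)\ =\ \sum_{j,c,d}\lambda_c(n_j)\lambda_d(n_j')\,\rho_{jcd}\ -\ 4\rho_*.
\]
Whenever $\rho_{jcd}=X_{jc}Y_{jd}$ for all $j,c,d$, we get
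\begin{equation}\label{eq:ell}
 \ell_{z(n)}(\rho)\ =\ 4\Big(\sum_{j=1}^k(\mu_j+n_j\alpha_j)(\mu_j'+n_j'\alpha_j')\ -\ \rho_*\Big).
\end{equation}

Fix a basis of the lattice $\Lambda$. For each basis vector $z$ with $\ell_z\neq0$, write
\[
 p\,\ell_z(\rho)\ =\ \sum_{i=1}^m\varepsilon_i\,\rho_{e_i},
\]
where $\varepsilon_i=\pm1$ and the $e_i$ are main labels different from $0$, with repetitions. Note that $m\geq p$. For this $z$, we introduce new \emph{auxiliary labels} $f_i,g_i,h_i$ and the \emph{relations}
\begin{equation}\label{eq:relations}
 \rho_{h_i}-\rho_{g_i}=\varepsilon_i(\rho_{e_i}-\rho_0),\qquad
 \rho_{g_{i+1}}-\rho_{f_{i+1}}=\rho_{h_i}-\rho_{f_i}
\end{equation}
for $i=1,\dotsc,m$, with indices modulo $m$. Each relation involves four distinct labels and has the shape considered in Section \ref{sec:quad}. Summing over $i$, we see that
\begin{equation}\label{eq:sum}
 \text{if $\rho_0=0$ and the relations hold, then $p\,\ell_z(\rho)=0$ for all $z\in\Lambda$.}
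\end{equation}

\subsection{Admissible parameters}
\begin{df}
A \emph{parameter system} $\pi$ over a field $K$ consists of parameters for the $2k$ ladders and of an element $\rho_e\in K$ for every label $e$. We require that $\rho_0=0$, that $\rho_{jcd}=X_{jc}Y_{jd}$, and that the relations \eqref{eq:relations} hold. We call $\pi$ \emph{$N$-admissible} if the following conditions hold for the ladders of length $N$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The ladders are nondegenerate, and all values of crossing paths are nonzero.
\item\label{A2} The $\rho_e$ are pairwise distinct.
\item\label{A3} Let $J\subseteq\{1,\dotsc,k\}$. For $j\in J$, let $x_j$ and $y_j$ be the values of crossing paths in the two ladders with index $j$. Then an equality
\[
 \sum_{j\in J}x_jy_j\ =\ \rho_e
\]
holds only in the two \emph{trivial cases}: $J=\emptyset$ and $e=0$; or $J=\{j\}$, $e=jcd$, and the two paths have formal gains $\gamma_c$ and $\gamma_d$.
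\end{enumerate}
\end{df}

Let $\pi$ be $N$-admissible. Let $U$ be the $K$-vector space with basis $t,w_1,\dotsc,w_k,o_1,\dotsc,o_k$, and put $o=o_1+\dotsb+o_k$. We write
\[
 \xi_j(x)=w_j+xt,\qquad \eta_j(y)=o_j-yw_j,\qquad r(\rho)=o+\rho t,
\]
and note that
\begin{equation}\label{eq:product}
 \eta_j(y)+y\,\xi_j(x)\ =\ o_j+xy\,t.
\end{equation}

\begin{df}
The configuration $E_N(\pi)$ consists of
\begin{itemize}
\item the core vectors $t,w_1,\dotsc,w_k$, and $r(\rho_e)$ for all labels $e$;
\item for each $j$, a ladder $H_j$ of length $N$ over $(t,w_j)$ with parameters $(\mu_j,\alpha_j,\beta_j)$;
\item for each $j$, a ladder $H_j'$ of length $N$ over $(-w_j,o_j)$ with parameters $(\mu_j',\alpha_j',\beta_j')$;
\item for each relation in \eqref{eq:relations}, its quadrangle over the line $\gen{t,o}$.
\end{itemize}
\end{df}

The trace of a crossing path of value $x$ in $H_j$ is spanned by $\xi_j(x)$. The trace of a crossing path of value $y$ in $H_j'$ is spanned by $\eta_j(y)$.

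\begin{prop}\label{prop:same}
All $N$-admissible parameter systems, over all fields, define the same matroid.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:rank} to a subset $X$ of the ground set. By Lemma \ref{lem:trace} and Section \ref{sec:quad}, the first summand does not depend on $\pi$.

In each ladder in which $X$ contains a crossing path, we choose one such path, independently of $\pi$. The second summand is then the rank of a family of vectors whose description does not depend on $\pi$. It consists of core vectors, of at most one $\xi_j(x_j)$ and of at most one $\eta_j(y_j)$ for each $j$. If vectors $r(\rho_e)$ with two different labels occur, then by \ref{A2} we can replace all of them by $t$ and a single one.

So it suffices to show that, for a fixed label $e$ and fixed crossing paths with values $x_j$ and $y_j$, the matroid of the $3k+2$ vectors
\[
 t,\quad w_j,\quad \eta_j=\eta_j(y_j),\quad \xi_j=\xi_j(x_j),\quad r=r(\rho_e)
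\]
does not depend on $\pi$. The vectors $t,w_j,\eta_j$ form a basis of $U$, and
\[
 \xi_j\ =\ x_jt+w_j,\qquad r\ =\ \rho_e\,t+\sum_jy_jw_j+\sum_j\eta_j.
\]
Consider a square submatrix of the matrix with these columns. Let $J$ be the set of those $j$ for which both the row $w_j$ and the column $\xi_j$ occur. We pivot on the corresponding entries $1$ and remove these rows and columns. This affects only the entry in row $t$ and column $r$, which becomes $\rho_e-\sum_{j\in J}x_jy_j$.

All remaining nonzero entries lie in row $t$ or in column $r$. So the determinant vanishes identically, or it is up to sign one of
\[
 1,\qquad x_i,\qquad y_j,\qquad x_iy_j,\qquad \rho_e-\sum_{j\in J}x_jy_j.
\]
By \ref{A1} and \ref{A3}, whether it vanishes does not depend on $\pi$.
\end{proof}

\subsection{Generic parameters}
The next lemma reduces admissibility to conditions on lattice values.

\begin{lemma}\label{lem:generic}
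Let $K_0$ be a field of characteristic different from $2$. Let $\mu_j,\alpha_j,\mu_j',\alpha_j'$ and $\rho_*$ be nonzero elements of $K_0$, and let $\beta_j,\beta_j'$ be independent indeterminates. Put $\rho_{jcd}=X_{jc}Y_{jd}$. Assume the following.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} No $\mu_j/\alpha_j$ and no $\mu_j'/\alpha_j'$ lies in the prime field.
\item\label{G2} For all nonempty $J$ and all $n$ of height at most $N+1$,
\[
 \sum_{j\in J}(\mu_j+n_j\alpha_j)(\mu_j'+n_j'\alpha_j')\ \notin\ \{0,\rho_*\}.
\]
\item\label{G3} $p\,\ell_z(\rho)=0$ for all $z\in\Lambda$.
\end{enumerate}
Then these data extend to an $N$-admissible parameter system over a field of rational functions over $K_0$. The extension does not depend on $N$.
\end{lemma}

\begin{proof}
Put $\rho_0=0$. For each group of relations \eqref{eq:relations}, take new indeterminates $\theta$ and $\rho_{f_1},\dotsc,\rho_{f_m}$, and put
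\[
 \rho_{g_i}=\rho_{f_i}+\theta+\sum_{l<i}\varepsilon_l\rho_{e_l},\qquad \rho_{h_i}=\rho_{g_i}+\varepsilon_i\rho_{e_i}.
\]
The relations hold by construction, except that the second relation for $i=m$ needs \ref{G3}. Since $\rho_{e_i}\neq0$, the auxiliary values are pairwise distinct. They are transcendental over $K_0(\beta_j,\beta_j'\mid j)$, so it remains to check \ref{A2} and \ref{A3} for main labels. Condition \ref{A1} follows from \ref{G1} and the transcendence of the $\beta_j$ and $\beta_j'$.

Suppose that $\sum_{j\in J}x_jy_j=\rho_e$. Write $x_j=\epsilon_j\beta_j+x_j^0$ and $y_j=\epsilon_j'\beta_j'+y_j^0$, where $\epsilon_j,\epsilon_j'\in\{0,\pm1\}$, $x_j^0\in\mu_j+\Z\alpha_j$ and $y_j^0\in\mu_j'+\Z\alpha_j'$. Then
\[
 x_jy_j\ =\ \epsilon_j\epsilon_j'\,\beta_j\beta_j'+\epsilon_jy_j^0\,\beta_j+\epsilon_j'x_j^0\,\beta_j'+x_j^0y_j^0.
\]
By \ref{G1}, $x_j^0y_j^0\neq0$. So $x_jy_j$ lies in $K_0$ only if both factors are lattice values.

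If $e\in\{0,*\}$, then all $x_j$ and $y_j$ are therefore lattice values. Now \ref{G2} and $\rho_*\neq0$ leave only the first trivial case.

If $e=jcd$, then $j\in J$, and the values with other indices are lattice values. Write $X_{jc}=\epsilon\beta_j+X^0$ and $Y_{jd}=\epsilon'\beta_j'+Y^0$. The coefficient of $\beta_j\beta_j'$ shows that $(\epsilon_j,\epsilon_j')=\pm(\epsilon,\epsilon')$. With the minus sign, the coefficient of $\beta_j$ would give $y_j^0=-Y^0$. Then $2\mu_j'\in\Z\alpha_j'$, contrary to \ref{G1}. With the plus sign, we get $x_j=X_{jc}$ and $y_j=Y_{jd}$. The four outer values of a ladder are distinct, so the two paths have formal gains $\gamma_c$ and $\gamma_d$. The remaining terms sum to zero, and $J=\{j\}$ by \ref{G2}. This is the second trivial case.

This proves \ref{A3}. Condition \ref{A2} for main labels is the special case $|J|\leq1$.
\end{proof}


\section{Representations}\label{sec:rep}

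\subsection{Characteristic \texorpdfstring{$p$}{p}}
\begin{prop}\label{prop:finite}
From $S$ and $p$ one can compute a power $q$ of $p$ such that some parameter system over $\F_q$ is $N$-admissible for every $N$.
\end{prop}

\begin{proof}
Let $\mu_j,\alpha_j,\mu_j',\alpha_j',\rho_*$ be independent indeterminates over $\F_p$. Then \ref{G1} is clear, and \ref{G3} holds because $p=0$. Condition \ref{G2} holds for every $N$, since the sum contains the monomial $\mu_j\mu_j'$ for $j\in J$. Lemma \ref{lem:generic} gives a parameter system that is $N$-admissible for every $N$, and its entries are polynomials over $\F_p$.

The inequalities in \ref{A1}--\ref{A3} depend on $N$ only through the integers $n$ in $\beta+n\alpha$ and in the lattice values. These integers matter only modulo $p$. So the inequalities for all $N$ together say that finitely many explicit nonzero polynomials do not vanish. Let $q$ be a power of $p$ that exceeds the degree of their product. This product is nonzero at some point with coordinates in $\F_q$, and we specialize to that point.
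\end{proof}

\begin{df}
We denote by $M_N$ the matroid of $E_N(\pi)$ for an $N$-admissible parameter system $\pi$.
\end{df}

By Propositions \ref{prop:same} and \ref{prop:finite}, $M_N$ is well defined, and it is representable over $\F_q$ for every $N$.

\subsection{Characteristic zero}
\begin{prop}\label{prop:rational}
If $S$ has no solution of height at most $N+1$, then $M_N$ is representable over $\Q$.
\end{prop}

\begin{proof}
Let $K_0=\Q(\tau)$, and put
\[
 \mu_j=B_j,\quad \alpha_j=C_j,\quad \mu_j'=\frac{A_j}{C_j},\quad \alpha_j'=1,\quad \rho_*=\sum_{j=1}^k\frac{A_jB_j}{C_j}-D.
\]
These elements are nonzero and satisfy \ref{G1}, by \ref{S1} and \ref{S2}. We have
\begin{equation}\label{eq:expand}
 (\mu_j+n_j\alpha_j)(\mu_j'+n_j'\alpha_j')\ =\ \frac{A_jB_j}{C_j}+A_jn_j+B_jn_j'+C_jn_jn_j'.
\end{equation}
Together with \eqref{eq:ell}, this gives $\ell_{z(n)}(\rho)=4\,\tau S\,z(n)$. By linearity, $\ell_z(\rho)=4\,\tau Sz$ for all $z$, and \ref{G3} follows.

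We turn to \ref{G2}. By \eqref{eq:expand}, the sum over $J$ differs from $\sum_{j\in J}A_jB_j/C_j$ by a linear form. So it is nonzero by \ref{S2}. If $J$ is a proper subset, then \ref{S2} for the complement of $J$ shows that the sum is not $\rho_*$. If $J=\{1,\dotsc,k\}$, then the sum minus $\rho_*$ equals $\tau S\,z(n)$. This is nonzero because $n$ is not a solution.

By Lemma \ref{lem:generic} and Proposition \ref{prop:same}, $M_N$ is representable over a field of rational functions over $\Q$. We specialize the indeterminates to rational numbers at which all entries are defined and no nonzero subdeterminant vanishes.
\end{proof}

\subsection{The obstruction}
\begin{prop}\label{prop:obstruction}
If $S$ has a solution of height at most $N/2$, then every field over which $M_N$ is representable has characteristic $p$.
\end{prop}

\begin{proof}
Consider an arbitrary representation of $M_N$ over a field $K$. We show that it has coordinates like those of a configuration $E_N(\pi)$. The facts about $M_N$ that we use are read off from any one such configuration.

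\emph{Step 1: the core.} Let $t$ and $w_j$ be the vectors that represent the elements with these names. These elements and the ports of the ladders $H_j'$ are independent. The fundamental circuit of the element with label $0$ with respect to them contains all these ports and does not contain $t$. So this element is represented by a sum $o=o_1+\dotsb+o_k$, where $o_j$ is a combination of $w_j$ and the port of $H_j'$ in which the port has a nonzero coefficient. The vectors $t,w_j,o_j$ are independent.

Define $\xi_j$, $\eta_j$ and $r$ from these vectors as before. After rescaling, the ports of $H_j$ and $H_j'$ have the form $\xi_j(x)$ and $\eta_j(y)$. The element with label $e$ has the form $r(\rho_e)$ for some $\rho_e\in K$, and $\rho_0=0$.

\emph{Step 2: the ladders.} By Proposition \ref{prop:rigid}, the characteristic of $K$ is not $2$, and each ladder has parameters in $K$ with the following property. The span of a crossing path of value $x$ in $H_j$ contains $\xi_j(x)$, and the span of a crossing path of value $y$ in $H_j'$ contains $\eta_j(y)$.

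\emph{Step 3: the products.} Choose a set $J$, and for each $j\in J$ choose crossing paths in $H_j$ and $H_j'$, with values $x_j$ and $y_j$. Let $Z$ consist of these paths and, for each $j\notin J$, of $w_j$ and the port of $H_j'$. By \eqref{eq:product}, the span of $Z$ contains $r\big(\sum_{j\in J}x_jy_j\big)$.

The element $t$ is not in the closure of $Z$ in $M_N$. Indeed, in $E_N(\pi)$ the space $\gen Z\cap U$ is spanned by $2k$ vectors that are independent modulo $t$. It follows that
\[
 \text{the element with label $e$ lies in the closure of $Z$}\quad\Longleftrightarrow\quad \rho_e=\sum_{j\in J}x_jy_j.
\]
The same equivalence holds in $E_N(\pi)$, and the left-hand side depends only on $M_N$. By \ref{A3} and Lemma \ref{lem:gains}, we conclude that $\rho_{jcd}=X_{jc}Y_{jd}$ in $K$, and that
\begin{equation}\label{eq:ineq}
 \sum_{j=1}^k(\mu_j+n_j\alpha_j)(\mu_j'+n_j'\alpha_j')\ \neq\ \rho_*
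\end{equation}
for all $n$ of height at most $N/2$.

\emph{Step 4: the quadrangles.} The incidences \eqref{eq:quad} are rank conditions on elements of $M_N$. So the relations \eqref{eq:relations} hold in $K$, by Lemma \ref{lem:quad}. Let $n$ be a solution of height at most $N/2$. Then $z(n)\in\Lambda$, and \eqref{eq:sum} gives $p\,\ell_{z(n)}(\rho)=0$. On the other hand, $\ell_{z(n)}(\rho)\neq0$ by \eqref{eq:ell} and \eqref{eq:ineq}. Hence $p=0$ in $K$.
\end{proof}


\section{Small minors}\label{sec:small}

In this section, we work with the parameter system over $\F_q$ from Proposition \ref{prop:finite}. For $1\leq i\leq N$, the $i$-th \emph{cell} of a ladder consists of the two rails between the positions $i-1$ and $i$ and the two rungs at position $i$.

\subsection{Shortening ladders}
\begin{prop}\label{prop:pump}
Let $s\geq0$ and $N_0=(s+1)p^{26}$. For every $N$, every minor of $M_N$ with at most $s$ elements is isomorphic to a minor of $M_{N_0}$.
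\end{prop}

\begin{proof}
We allow the $2k$ ladders to have different lengths, with the same parameters. Deleting the rungs and contracting the rails of a cell other than the last one shortens a ladder by $1$. So a configuration in which all lengths are at most $N_0$ gives a minor of $M_{N_0}$. It therefore suffices to prove the following. If a minor with at most $s$ elements is obtained from a configuration with a ladder of length $N>N_0$, then it is also obtained after shortening this ladder.

Call a cell \emph{idle} if each of its edges is deleted or contracted. At most $s$ of the cells $2,\dotsc,N-1$ are not idle, and $N-2>(s+1)p^{25}+s$. So these cells contain a run $i_0+1,\dotsc,i_1$ of more than $p^{25}$ consecutive idle cells.

Let $t'$ be the tip of the ladder and $\alpha$ its rung gain. For $i_0<i\leq i_1$, let $Z_i$ be the set of contracted edges in the cells $i_0+1,\dotsc,i$, and put
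\[
 T_i\ =\ \gen{Z_i}\ \cap\ \gen{a_{i_0},\,b_{i_0},\,a_i,\,b_i,\,\alpha t'}.
\]
The five displayed vectors are independent, and we use them to view $T_i$ as a subspace of $\F_q^5$. The edges in $Z_i$ have coordinates $0$ and $\pm1$ with respect to the vertex vectors and $\alpha t'$. So $T_i$ is defined over $\F_p$. There are at most $p^{25}$ such subspaces, and hence $T_i=T_{i'}$ for some $i<i'$.

No element outside the cells $i_0+1,\dotsc,i'$ involves a vertex of this ladder at a position strictly between $i_0$ and $i'$. So performing the prescribed deletions and contractions in these cells leaves the other vectors, taken modulo $T_{i'}$. Now omit the cells $i+1,\dotsc,i'$ from the ladder, identifying the positions $i$ and $i'$. Performing the prescribed operations in the cells $i_0+1,\dotsc,i$ leaves the same vectors, taken modulo $T_i$. The two resulting matroids are equal, so the shorter ladder yields the same minor.
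\end{proof}

\subsection{Branch-width}
\begin{lemma}\label{lem:bw}
The matroid $M_N$ has branch-width at most $10$.
\end{lemma}

\begin{proof}
We list first $t$; then $w_j$, $H_j$ and $H_j'$ for $j=1,\dotsc,k$ in turn; then the vectors $r(\rho_e)$; and then the quadrangles, one after the other. Within a ladder, we list the rungs at position $0$, the cells in increasing order, the seam and the port.

Suppose that an initial segment ends in the group with index $j$, and that it has reached position $i$ of the current ladder. Its span meets the span of the remaining vectors inside the span of
\[
 t,\quad w_j,\quad o_j,\quad o_1+\dotsb+o_{j-1}
\]
and the vertex vectors $b_0,a_{i-1},b_{i-1},a_i,b_i$ of that ladder, as far as they exist. For every other initial segment, the intersection lies in the span of $t$, $o$ and the private vector of one quadrangle. So its dimension is always at most $9$.
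\end{proof}


\section{Applications}\label{sec:applications}

\subsection{Non-computability}\label{sec:proofA}
The previous sections combine to the following quantitative statement.

\begin{thm}\label{thm:reduction}
Let $p$ be an odd prime and $S$ a separated system, let $q$ be as in Proposition \ref{prop:finite}, and let $s\geq0$. Suppose that $S$ has a solution, but none of height at most $(s+1)p^{26}+1$. Then there is an $\F_q$-representable matroid of branch-width at most $10$ that is representable only in characteristic $p$ and whose minors with at most $s$ elements are all representable over $\Q$.
\end{thm}

\begin{proof}
Let $N\geq1$ be at least twice the height of a solution. The matroid $M_N$ has the first three properties by Proposition \ref{prop:finite}, Lemma \ref{lem:bw} and Proposition \ref{prop:obstruction}. By Proposition \ref{prop:pump}, its minors with at most $s$ elements are isomorphic to minors of $M_{N_0}$. The matroid $M_{N_0}$ is representable over $\Q$ by Proposition \ref{prop:rational}.
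\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that the theorem fails for $p$ and $f$. Given a separated system $S$, we compute $q$ and $s=f(q)$. By Theorem \ref{thm:reduction}, if $S$ has a solution, then it has one of height at most $(s+1)p^{26}+1$. So a finite search decides whether $S$ is solvable. By Lemma \ref{lem:separated}, this contradicts Theorem \ref{thm:mrdp}.
\end{proof}

\subsection{Excluded minors}\label{sec:proofB}
\begin{proof}[Proof of Theorem \ref{thmB}]
For (1), let $f$ be computable, and take $q$ and $M$ from Theorem \ref{thmA}. A minimal minor of $M$ that is not representable over $K$ is an excluded minor for $\cM(\F_q)\cap\cM(K)$. It has more than $f(q)$ elements because $\Q\subseteq K$.

For (2), note that a correct finite set $\cS$ exists for every $q$, by Theorem \ref{thm:wqo}. Given an algorithm as in (2), we could find one by enumerating all finite sets. The largest size $f(q)$ of a member of the set found would be a computable function of $q$. Take $q$ and $M$ from Theorem \ref{thmA} for this $f$. Then $M$ has a minor $M'$ in $\cS$. Since $M'$ is $\F_q$-representable and has branch-width at most $10$, it is not representable over $K$. But $M'$ has at most $f(q)$ elements, so it is representable over $\Q$, a contradiction.

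For (3), Theorem \ref{thm:mrdp} and Lemma \ref{lem:separated} give a separated system $S$ which, provably in ZFC, is solvable if and only if ZFC is inconsistent. Let $q$ be as in Proposition \ref{prop:finite}. Suppose that ZFC proves that an explicit finite list is the list of excluded minors for $\cM(\F_q)\cap\cM(K)$, and let $s$ bound the sizes of its members.

Theorem \ref{thm:reduction} is a theorem of ZFC. So ZFC proves that, if $S$ is solvable, then it has a solution of height at most $(s+1)p^{26}+1$. Since ZFC is consistent, there is no such solution, and ZFC proves this by a finite check. Thus ZFC proves its own consistency, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\subsection{Small fields}\label{sec:proofC}
We now read the gains of $G_N$ multiplicatively. Let $K$ be a field and $\alpha,\beta\in K^\times$. Take a basis vector for each vertex, and take the vector $v-gu$ for each edge $u\to v$ of gain $g$. We call the matroid of all these vectors the \emph{frame matroid} with parameters $(\alpha,\beta)$.

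A cycle is dependent if and only if its gain is $1$, and the set of these cycles determines the matroid \cite{Zaslavsky}. In any representation of a frame matroid, the vertices form a basis and each edge has the form $v-gu$ after rescaling. So, by Lemma \ref{lem:gauge}, every representation has parameters $(\tilde\alpha,\tilde\beta)$ that give the gains of all cycles. By Lemma \ref{lem:gains}, these gains are, up to inversion,
\[
 1,\qquad \tilde\alpha,\qquad \tilde\beta\tilde\alpha^{\,n}\quad(|n|\leq N+1),\qquad \tilde\beta^2\tilde\alpha^{-i}\quad(i=0,1,2).
\]

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin with (1). Finiteness for $q\leq3$ is proved in \cite{Tutte,Whittle}. If $q$ is not prime, then the free spike of rank $r\geq3$ is representable over $\F_q$, and it is representable over a prime field $\F_\ell$ if and only if $\ell\geq r+2$ \cite{GOVW}. This gives infinitely many classes.

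Now let $q\geq5$ be odd. Let $\beta$ generate $\F_q^\times$, and let $\Phi_N$ be the frame matroid with parameters $(\beta^2,\beta)$. Its cycles have gains $\beta^m$, where $m\in\{0,\pm2\}$ or $m$ is odd with $|m|\leq2N+3$. Since $\beta$ has even order at least $4$, only $m=0$ gives the gain $1$. A generator of $\F_{2^i}^\times$ has the same property if $2^i-1>2N+3$. So $\Phi_N$ is representable over $\F_{2^i}$ for all large $i$.

In any representation of $\Phi_N$, we have $\tilde\beta^2=\tilde\alpha$, and hence $\tilde\beta^{2n+1}\neq1$ for $0\leq n\leq N/2$. So $\Phi_N$ is not representable over $\F_{2^i}$ if $2^i-1\leq N$. Thus each class $\cM(\F_q)\cap\cM(\F_{2^i})$ differs from all but finitely many of the others. This proves (1).

For (2), take the frame configuration over $\Q$ with parameters $(2,-1)$. The line with basis $(t,o)=(-a_0,b_0)$ contains the elements $r(0)$, $r(1)$ and $r(2)$, namely the vertex $b_0$ and the two rungs at position $0$. Attach the quadrangle of the relation $2-1=1-0$, and call the resulting matroid $\Psi_N$.

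Let $\ell>3$ be a prime such that $2^n\neq-1$ in $\F_\ell$ for all $|n|\leq N+1$. Over $\F_\ell$, the parameters $(2,-1)$ give gain $1$ to the same cycles as over $\Q$. The traces of the quadrangle are spanned by elements of the frame configuration. So $\Psi_N$ is representable over $\F_\ell$, by Lemma \ref{lem:rank}. This applies to all but finitely many primes. It applies to $\ell=7$ for every $N$, because the powers of $2$ modulo $7$ are $1$, $2$ and $4$.

Conversely, consider any representation of $\Psi_N$. Lemma \ref{lem:quad} gives $\tilde\alpha=2$. The cycles of gain $\tilde\beta^2$ are dependent and those of gain $\tilde\beta$ are not, so $\tilde\beta=-1$. Hence $2^n\neq-1$ for $0\leq n\leq N/2$. In particular, the characteristic set of $\Psi_N$ omits the prime divisors of the Fermat numbers $2^{2^i}+1$ with $2^i\leq N/2$. These numbers are pairwise coprime. So the number of omitted primes is finite for each $N$ and tends to infinity with $N$.
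\end{proof}

\begin{rem}
We close with the limits of these results.
\begin{enumerate}
\item Our construction recovers $\mu$ as the midpoint of $\mu+\beta$ and $\mu-\beta$, and it needs $\F_q$ to have large degree over $\F_p$. We do not know whether Theorem \ref{thmA} holds for $p=2$, or with $q$ running through the primes.
\item Theorem \ref{thmB} is about descriptions by excluded minors. It does not show that inclusions between classes defined by fields alone are undecidable.
\item We do not know whether the matroids representable over $\F_4$ or over $\F_5$ have finitely many characteristic sets.
\end{enumerate}
\end{rem}


\end{document}
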